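\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Supp}{Supp}

\title{K-stability of Calabi--Yau fibrations over strictly semistable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

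\begin{document}
\begin{abstract}
Hattori determined the adiabatic K-stability of a Calabi--Yau fibration over a curve when the log-twisted base is K-stable or K-unstable. We treat strictly semistable bases. The answer now depends on the polarization, through a second order invariant $q$ of the log canonical places of a fiber. We show that $q$ gives the leading term of the stability threshold, and that the adiabatic classes are uniformly K-stable exactly when $q>0$. This yields a necessary and sufficient condition for adiabatic cscK metrics on every smooth projective Calabi--Yau fibration over a curve.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Adiabatic K-stability and cscK metrics}
Let $f\colon(X,\Delta)\to\Sigma$ be a klt-trivial fibration over a smooth complex projective curve. Thus $(X,\Delta)$ is a projective klt pair, $f$ is a contraction and $K_X+\Delta\sim_{\QQ,f}0$. Let $n=\dim X\ge2$, let $F$ be the class of a fiber and let $H$ be an $f$-ample $\QQ$-line bundle. We add a multiple of $F$ to $H$ so that $H^n=0$, and put
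\[
L_t=H+tF,\qquad d=H^{n-1}\cdot F .
\]
The classes $L_t$ with $t$ rational and large are called \emph{adiabatic}. Constant scalar curvature K\"ahler (cscK) metrics in such classes were constructed on submersions by Fine \cite{Fi} and Dervan--Sektnan \cite{DS}, and for semiample $K_X$ by Jian--Shi--Song \cite{JSS}. Our starting point is the following theorem, in which $B_\Sigma$ and $M_\Sigma$ are the discriminant and moduli divisors.

\begin{thm}[Hattori {\cite[Theorems A and 4.1]{Hat}}]\label{hattori}
The fibration is uniformly adiabatically K-stable if and only if $(\Sigma,B_\Sigma,M_\Sigma)$ is log-twisted K-stable. In that case $c_1(L_t)$ contains a cscK metric for $t\gg0$, provided that $X$ is smooth and $\Delta=0$. If the base is K-unstable, then so is $(X,\Delta,L_t)$ for $t\gg0$.
\end{thm}

This theorem and its proof have since been applied to moduli \cite{HH} and to birational cscK models \cite{SD}. ``Uniformly adiabatically'' asks for a stability constant for $t^{-1}L_t$ that is independent of $t$. So when the base is strictly semistable, the theorem does not decide whether any individual $L_t$ is stable or carries a cscK metric. Trusiani's uniform Yau--Tian--Donaldson theorem \cite{Tr} relates these two questions but does not decide them.

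The missing case includes all rational elliptic surfaces with a section and a fiber of type $I_N^*$, which are the subject of part of a conjecture of Miranda \cite{Mi}. The closest result known to us is the statement in \cite[\S1.2]{Hat} that, for $N\ge1$, their Weierstrass models are K-unstable for some polarization. This paper treats the missing case in all dimensions.

\subsection{Main results}
Write $K_X+\Delta\equiv-2cF$, $F_p=f^*p$ and $c_p=\mathrm{lct}_{(X,\Delta)}(F_p)$. By \cite[\S2.3 and Appendix A]{Hat}, the base is K-stable (resp.\ K-semistable) if and only if $c_p>c$ (resp.\ $c_p\ge c$) for all $p$. Suppose that it is \emph{strictly semistable}, i.e.\ $\min_pc_p=c$. Then $\Sigma=\PP$. We call $p$ \emph{critical} if $c_p=c$. We have
\begin{equation}\label{degree}
\sum_p(1-c_p)+\deg M_\Sigma=2-2c,\qquad \deg M_\Sigma\ge0 .
\end{equation}
Hence there are one or two critical points if $c<1$. If $c=1$, all points are critical and the fibration is a product (Proposition \ref{football}).

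Let $A$ be the log discrepancy of $(X,\Delta)$, and let $\Sk_p$ be the set of divisorial valuations with $v(F_p)=1$ and $A(v)=c_p$. Finitely many $v_j\in\Sk_p$ and $\gamma_j\in\RR$ define a filtration $\chi=\min_j(v_j+\gamma_j)$ of the section ring of each $L_t$. We call it a \emph{unit filtration over $p$}. We will see that its expected vanishing order $S_t(\chi)$ satisfies, for $t\gg0$, an exact formula
\begin{equation}\label{defQ}
2t\,S_t(\chi)=t^2+2\kappa(\chi)\,t+Q(\chi),
\end{equation}
and that $Q$ is bounded. Define
\[
q=\inf\{Q(\chi)\mid \chi\text{ is a unit filtration over a critical point}\}.
\]
Let $\mathfrak s(L)$ be the infimum of $M_\Delta^{\rm NA}/J^{\rm NA}$ over the nontrivial normal ample test configurations of $(X,L)$. Uniform K-stability means $\mathfrak s(L)>0$, and K-semistability means $\mathfrak s(L)\ge0$; see \cite{BHJ}.

\begin{main}\label{A}
Suppose that the base is strictly semistable and $c<1$. Then
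\[
\mathfrak s(L_t)=2cq\,t^{-3}+O(t^{-4})\qquad(t\to\infty).
\]
For all sufficiently large $t$, the pair $(X,\Delta,L_t)$ is uniformly K-stable if and only if $q>0$, and it is K-unstable if $q<0$.
\end{main}

The next theorem makes no assumption on the stability of the base.

\begin{main}\label{B}
Suppose that $X$ is smooth and $\Delta=0$. For all sufficiently large $t$, the class $c_1(L_t)$ contains a cscK metric if and only if one of the following holds.
\begin{enumerate}
\item The base is K-stable.
\item The base is strictly semistable, it has exactly one critical point, and $q>0$.
\item The base is strictly semistable, it has at least two critical points, and $q=0$.
\end{enumerate}
\end{main}

In case (2) the metrics exist although the base is not even K-polystable. In case (3) the condition $q=0$ is the vanishing of one Futaki invariant.

\begin{main}\label{C}
In Theorem \ref{A}, suppose that $n=2$, or that $\Sk_p$ is a single valuation for each critical $p$. Then, for each critical $p$, the set $\Sk_p$ consists of the rational points of a segment (possibly a point), and $q$ is the least value of $Q$ at the end points. For all sufficiently large $t$, the pair $(X,\Delta,L_t)$ is K-semistable if and only if $q\ge0$, and K-stable if and only if $q>0$.
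\end{main}

The extra hypothesis cannot be dropped: Example \ref{toric} is a threefold with $q=0$ whose adiabatic classes are K-unstable. For $q=0$ outside Theorem \ref{C}, uniform K-stability fails by Theorem \ref{A}, but we give no criterion for K-semistability.

The relatively minimal rational elliptic surfaces left undecided by \cite[Corollary E]{Hat} are those of index $1$ with an $I_N^*$ fiber, of index $2$ with a $III^*$ fiber, and of index $3$ with a $II^*$ fiber. For a component $E$ of this fiber $F_p$, put $v_E=\ord_E/\ord_E(F_p)$.

For type $I_0^*$, let $a=(a_1,\dots,a_4)$ be the degrees of $H$ on the four reduced components. The classes of square $-2$ orthogonal to all components of $F_p$ form an affine root system of type $\tilde D_4$. Choose simple roots on which $H\ge0$, and let $b=(b_1,\dots,b_4)$ be the degrees of $H$ on the four end roots. Put
\[
V(a)=\frac1{12d}\sum_i a_i^3-\frac1{16d^2}\Big(\sum_i a_i^2\Big)^2 .
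\]

\begin{maincor}\label{D}
Let $X$ be one of these surfaces and let $t\gg0$.
\begin{enumerate}
\item Unless $X$ has two $I_0^*$ fibers, $c_1(L_t)$ contains a cscK metric if and only if $Q(v_E)>0$ for the one or two components $E$ of $F_p$ that meet at least three others.
\item If $X$ has exactly one $I_0^*$ fiber, this condition reads $V(b)>V(a)$. On every such surface it holds for some $H$ and fails for others. If $X$ has two $I_0^*$ fibers, a cscK metric exists if and only if $V(b)=V(a)$.
\item If $X$ has index $1$ and an $I_4^*$ fiber, then $(X,L_t)$ is K-unstable for every choice of $H$.
\end{enumerate}
\end{maincor}

\subsection*{Structure of the paper and outline of the proof}
Section \ref{prelim} recalls the Mabuchi functional of a divisorial filtration. Section \ref{izumi} shows that a valuation is close to a multiple of an element of $\Sk_p$, with an error controlled by a log discrepancy and independent of $t$. Section \ref{second} identifies $Q$ as a difference of two variances and proves a monotonicity formula in $t$. In Section \ref{proofs} we replace an arbitrary filtration by one supported on lc places, without increasing the Mabuchi functional. Monotonicity then moves the problem to a fixed polarization, where the filtration is close to a unit filtration. This proves Theorems \ref{A} and \ref{B}. Section \ref{surfaces} proves Theorem \ref{C} and Corollary \ref{D}.

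That lower order terms decide stability in a semistable adiabatic limit is a familiar principle; see Ortu--Sektnan \cite{OS} for projective bundles.

\section{Preliminaries}\label{prelim}

\subsection{Divisorial filtrations}
A \emph{valuation} is $a\ord_E$, where $E$ is a prime divisor over $X$ and $a\in\QQ_{\ge0}$. A \emph{filtration} is an expression $\chi=\min_j(v_j+\gamma_j)$ with finitely many distinct valuations $v_j$ and real $\gamma_j$. If a construction repeats a valuation, we keep only its smallest constant. We call $\chi$ \emph{rational} if all $\gamma_j$ are rational.

For each ample $L$ we regard $\chi$ as a function on $|L|_\QQ$. It filters $H^0(X,mL)$ by the conditions $\chi(\frac1m\operatorname{div}s)\ge\lambda$. For $\lambda_0\le\min_j\gamma_j$ put
\[
S_L(\chi)=\lambda_0+\frac1{L^n}\int_{\lambda_0}^\infty\vol(L;\chi\ge\lambda)\,d\lambda,\qquad
T_L(\chi)=\sup_{|L|_\QQ}\chi,\qquad J_L=T_L-S_L .
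\]
The function $S_L(\chi)$ is $C^1$ in $(L,\gamma)$. This follows from the differentiability of the volume \cite{BFJ09} by dominated convergence, since for at most one $\lambda$ the relevant class lies on the boundary of the big cone. The \emph{masses} $m_j=\partial S_L/\partial\gamma_j$ are nonnegative with sum $1$. Set
\[
M_L(\chi)=\sum_jm_jA(v_j)+\frac{d}{d\epsilon}\Big|_{\epsilon=0}S_{L+\epsilon(K_X+\Delta)}(\chi).
\]

\begin{thm}[Boucksom--Jonsson \cite{BJ1,BJ2}; see also \cite{BHJ}]\label{BJ}\
\begin{enumerate}
\item $S_L(\chi)$ is concave in $\gamma$.
\item $J_L(\chi)\le\frac n{n+1}\sum_jm_j\,(T_L(\chi)-\gamma_j)$.
\item A normal ample test configuration, and more generally a normal model in the sense of \cite{Li}, defines a rational filtration with $M_L=M_\Delta^{\rm NA}$ and $J_L=J^{\rm NA}$. Conversely, a finitely generated rational filtration has a positive multiple that comes from a normal ample test configuration with reduced central fiber.
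\end{enumerate}
\end{thm}

Here is the dictionary with those papers. The Monge--Amp\`ere measure of $\chi$ is $\mu=\sum m_j\delta_{v_j}$. Its energy is $\|\mu\|_L=\sup_\gamma(S_L-\sum m_j\gamma_j)$, and the supremum is attained at $\chi$. Assertion (2) is the inequality $J_L\le n\|\mu\|_L$. The Mabuchi functional is $\int A\,d\mu+\nabla_{K_X+\Delta}\|\mu\|_L$. This equals $M_L$, because $L'\mapsto\|\mu\|_{L'}-S_{L'}(\chi)$ has a minimum at $L'=L$.

\subsection{CscK metrics}
\begin{thm}\label{analytic}
Let $(X,L)$ be a polarized manifold, and let $G$ be the identity component of the group of automorphisms of $X$ that preserve $L$.
\begin{enumerate}
\item If $c_1(L)$ contains a cscK metric, then $G$ is reductive (Matsushima--Lichnerowicz) and $(X,L)$ is K-semistable \cite{Do05}. If moreover $G$ is trivial, then $(X,L)$ is uniformly K-stable \cite{BDL,BHJ19}.
\item \textup{(Li \cite[Theorem 1.10]{Li})} Let $\mathbb T\subset G$ be a torus, possibly trivial. Suppose that for some $\eta>0$ we have $M_L(\chi)\ge\eta\inf_\xi J_L(\chi_\xi)$ for the filtrations $\chi$ of all $\mathbb T$-equivariant models. Then $c_1(L)$ contains a cscK metric.
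\end{enumerate}
\end{thm}
Here $\xi$ runs over the real cocharacters of $\mathbb T$, and the twist $\chi_\xi$ adds the $\xi$-weight to $\chi$ on weight vectors.

\subsection{Conventions}
From now on the base is strictly semistable, and $c<1$ unless stated otherwise. We write $S_t,T_t,J_t,M_t$ for the invariants of $L_t$. Note that $L_t^n=ndt$. The letters $C$ and $\eta$ denote positive constants that may change from line to line. These constants, those in $O(\cdot)$, and the meaning of ``$t$ large'' depend only on $(f,\Delta,H)$. The integer $m$ is always sufficiently large and divisible.

A filtration is \emph{skeletal over $p$} if it is $\min_j(a_j\bar v_j+\gamma_j)$ with $a_j\in\QQ_{\ge0}$ and $\bar v_j\in\Sk_p$. Constant filtrations are skeletal, and unit filtrations are those with all $a_j=1$.

\section{Uniform estimates for valuations}\label{izumi}

For $t\in\QQ$ and $D\in|L_t|_\QQ$ write $D=\sum_p\tau_p(D)F_p+D^\circ$, where $D^\circ\ge0$ contains no whole fiber. The first lemma is a form of the multiplicity bounds of \cite[\S4.2]{Hat}.

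\begin{lem}\label{mult}
We have $\sum_p\tau_p(D)\le t+C$, and $v(D^\circ)\le CA(v)$ for every valuation $v$.
\end{lem}
\begin{proof}
The first bound holds because $H-CF$ is not pseudoeffective. Take a log resolution $\pi\colon Y\to X$ on which all fibers have snc support, and measure degrees by a very ample divisor on $Y$. Let $E$ be a component of a fiber, with coefficient $k$ in $\pi^*D^\circ$. Such components have finitely many numerical classes, and $F|_E\equiv0$. So the effective divisor $(\pi^*D^\circ-kE)|_E$ has degree at most $C(1+k)$. Therefore $\pi^*D^\circ$ has multiplicity at most $C(1+k)$ at each point of $E$, and this also bounds the coefficients of the adjacent components.

Every fiber is connected and has a component with $k=0$. So all multiplicities of $\pi^*D^\circ$ are bounded. Hence $v(D^\circ)\le CA_Y(v)$, and $A_Y\le CA$ since $(X,\Delta)$ is klt.
\end{proof}

Since $c_p\le1$, we can fix an integer $C_0$ such that
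\begin{equation}\label{sandwich}
\tau_p(D)\le v(D)\le\tau_p(D)+C_0\qquad\text{for all }p\text{ and }v\in\Sk_p .
\end{equation}

The next lemma is a logarithmic Izumi inequality, in the spirit of \cite{BFJ14}.

\begin{lem}\label{logizumi}
Let $\Gamma=\sum E_i$ be a reduced snc divisor on a smooth projective variety $Y$. For a valuation $v$, let $v'$ be the monomial valuation with weights $v(E_i)$ on the smallest stratum containing the center of $v$. There is a constant $C$, depending only on $(Y,\Gamma)$ and a polarization, such that
\[
0\le v(D)-v'(D)\le C\deg(D)\,A_{(Y,\Gamma)}(v)\qquad\text{for all }D\ge0 .
\]
\end{lem}
\begin{proof}
The first inequality is standard. Cover $Y$ by finitely many affine open sets $U$ with \'etale maps $x\colon U\to\mathbb A^n$, such that the components of $\Gamma\cap U$ are the $\{x_i=0\}$ with $i\le r$. We may assume that $U$ meets the center of $v$, and that $D$ is prime and meets $U$. Then $x(D\cap U)$ lies in the zero set of a nonzero polynomial $P$ of degree $k\le C\deg D$. Since $\operatorname{div}P(x)-D\ge0$ on $U$, we have $v(D)-v'(D)\le v(P)-v'(P)$.

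Put $\varepsilon=A_{(Y,\Gamma)}(v)$. Every vector field $\xi$ on $U$ tangent to $\Gamma$ satisfies
\begin{equation}\label{derivation}
v(\xi g)\ge v(g)-\varepsilon\qquad\text{for all functions } g.
\end{equation}
Indeed, let $v=\ord_E$ with $E=\{h=0\}$ on a model $Y'$. At the generic point of $E$, the determinant of the pullback map from $\Omega_Y(\log\Gamma)$ to $\Omega_{Y'}(\log E)$ vanishes to order $\varepsilon$. By Cramer's rule, $h^\varepsilon\xi$ is regular and tangent to $E$ there.

Among the monomials of $P$, take one whose part $x^\alpha$ in $x_1,\dots,x_r$ has the least value under $v$. Then $v'(P)\ge v(x^\alpha)$. The operator $\prod_{i\le r}\prod_{0\le l\le k,\,l\ne\alpha_i}(x_i\partial_i-l)$ sends $P$ to $x^\alpha$ times a nonzero polynomial in the remaining variables. At most $k$ derivations $\partial_i$ with $i>r$ turn that polynomial into a nonzero constant. So \eqref{derivation} gives $v(x^\alpha)\ge v(P)-(n+1)k\varepsilon$.
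\end{proof}

\begin{prop}\label{retract}
If $a=v(F_p)>0$, there is $\bar v\in\Sk_p$ such that
\[
|v(D)-a\bar v(D)|\le C\,(A(v)-ca)\qquad\text{for all }t\text{ and all }D\in|L_t|_\QQ .
\]
If $p$ is not critical, every $\bar v\in\Sk_p$ has this property.
\end{prop}
\begin{proof}
We may assume that $a=1$ and $D=D^\circ$. If $p$ is not critical, or if $A(v)\ge2$, then $A(v)-c\ge\eta A(v)\ge\eta A(\bar v)$, and Lemma \ref{mult} suffices.

So let $p$ be critical and $A(v)\le2$. Then $v(D)$ and all $\bar v(D)$ are less than a fixed integer $C_1$. Fix $t_1$ such that $L_{t_1-C_1}$ is ample. By Serre vanishing, an equation of $mD$ near $F_p$ is congruent modulo $\mathcal O(-mC_1F_p)$ to a section of $mL_{t_1}$. Passing to this section changes none of these values. So we may assume that $D\in|L_{t_1}|_\QQ$.

Take a log resolution $Y$ of $(X,\Delta+cF_p)$, and let $\Gamma$ be the part of coefficient $1$ of the crepant boundary. It lies over $p$. The other coefficients are at most $1-\eta$, so $\eta A_{(Y,\Gamma)}(v)\le A(v)-c$. The valuation $v'$ of Lemma \ref{logizumi} is $a'\bar v$ for some $\bar v\in\Sk_p$ and $a'\ge0$. That lemma, applied to $D$ and to $F_p$, bounds $|v(D)-v'(D)|$ and $|1-a'|$ by $C(A(v)-c)$. We conclude because $\bar v(D)\le t_1+C$.
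\end{proof}

\section{The second order invariant}\label{second}

Fix a point $p$. For a filtration $\chi$ with masses $m_j$ on $L_t$, put
\[
\Ent_p(\chi)=\sum_jm_j\big(A(v_j)-c\,v_j(F_p)\big)\ge0,\qquad
\Psi_t(\chi)=\sum_jm_jv_j(F_p)-2\,\partial_tS_t(\chi).
\]
Since $K_X+\Delta\equiv-2cF$, we have
\begin{equation}\label{split}
M_t=\Ent_p+c\,\Psi_t .
\end{equation}
If $p$ is critical and $\chi$ is skeletal over $p$, then $\Ent_p(\chi)=0$.

Define $\chi^\alpha=\min_j(v_j+\gamma_j+\alpha v_j(F_p))$ and
\[
W_\chi(\alpha,\beta)=(\beta-\alpha)\,S_{\beta-\alpha}(\chi^\alpha),\qquad
w_\chi(l)=W_\chi\Big(\frac{t-l}2,\frac{t+l}2\Big).
\]
The chain rule gives
\begin{equation}\label{chain}
l^2\,\Psi_l(\chi^{(t-l)/2})=2\big(w_\chi(l)-l\,w_\chi'(l)\big).
\end{equation}

\subsection{Comparison and monotonicity}

\begin{lem}\label{compare}
If $\chi\le\chi'$ on $|L_t|_\QQ$, then
\[
\Psi_t(\chi)\ge\Psi_t(\chi')-\tfrac2t\big(S_t(\chi')-S_t(\chi)\big).
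\]
Moreover $t\,\partial_tS_t(\chi)\le J_t(\chi)$.
\end{lem}
\begin{proof}
Let $p'$ be a general point and $[\alpha,\beta]\subset[0,t]$. Adding $\alpha F_p+(t-\beta)F_{p'}$ embeds $H^0(mL_{\beta-\alpha})$ in $H^0(mL_t)$, and $\chi$ restricts to $\chi^\alpha$. The codimension of $\{\chi\ge\lambda\}$ in $\{\chi'\ge\lambda\}$ does not increase when we intersect with a subspace. Integrating in $\lambda$ gives
\[
(W_{\chi'}-W_\chi)(\alpha,\beta)\le(W_{\chi'}-W_\chi)(0,t).
\]
Hence $w_{\chi'}'(t)\ge w_\chi'(t)$, and \eqref{chain} gives the first claim. For the second, let $\chi'$ be the constant $T_t(\chi)$, put $\alpha=0$ and differentiate at $\beta=t$.
\end{proof}

\begin{prop}\label{ends}
There is an integer $t_0$ such that the following hold for all $p$ and all $t\ge t_0$.
\begin{enumerate}
\item If $\chi$ is skeletal over $p$, then $t^2\Psi_t(\chi)\ge t_0^2\,\Psi_{t_0}(\chi^{(t-t_0)/2})$.
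\item Let $\chi$ be a unit filtration over $p$ with $\min_j\gamma_j=0$. There are probability measures $\nu_0$ on $[0,C]$ and $\nu_1$ on $[-C,C]$, independent of $t$ and with the same mean, such that
\begin{equation}\label{volume}
\frac{\vol(L_t;\chi\ge\lambda)}{nd}=\int(t+x-\lambda)_+\,d\nu_1(x)-\int(x-\lambda)_+\,d\nu_0(x).
\end{equation}
Consequently \eqref{defQ} holds, and
\begin{equation}\label{unit}
Q(\chi)=\Var\nu_1-\Var\nu_0,\qquad \Psi_t(\chi)=Q(\chi)\,t^{-2},\qquad J_t(\chi)=\tfrac t2+O(1).
\end{equation}
\end{enumerate}
\end{prop}
Note that $Q$, $\Psi_t$ and $J_t$ do not change when a constant is added to $\chi$.
\begin{proof}
Let $\chi=\min_j(a_j\bar v_j+\gamma_j)$. We may assume that some $a_j>0$. Take $\lambda$ with $\lambda\le\gamma_j$ whenever $a_j=0$; for other $\lambda$ the space $\{\chi\ge\lambda\}$ is zero. Put $\cE=f_*\mathcal O_X(mH)$. Let $\cE^\lambda$ be the bundle that agrees with $\cE$ away from $p$, and whose stalk at $p$ consists of the rational sections with $\chi\ge\lambda$. Put $u=\max_{a_j>0}(\lambda-\gamma_j)/a_j$. By \eqref{sandwich},
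\begin{equation}\label{lattice}
\cE(-\lceil mu\rceil p)\subset\cE^\lambda\subset\cE(-\lfloor m(u-C_0)\rfloor p).
\end{equation}
For rational $\alpha,\beta$, the subspace $\{\chi^\alpha\ge\lambda\}$ of $H^0(mL_{\beta-\alpha})$ is $H^0(\mathcal K(m\beta))$, where $\mathcal K=\cE^\lambda\cap\cE(-m\alpha p)$.

Choose $t_0$ such that $L_{t_0-C_0-1}$ is ample, and let $\beta-\alpha\ge t_0-1$. If $u\ge\alpha+C_0$, then $\mathcal K=\cE^\lambda$. Otherwise $\mathcal K$ contains $\cE(-m(\alpha+C_0)p)$ with finite colength, so $H^1(\mathcal K(m\beta))=0$. In both cases
\begin{equation}\label{count}
h^0(\mathcal K(m\beta))=h^0(\cE^\lambda(m\beta))-\operatorname{length}(\cE^\lambda/\mathcal K).
\end{equation}

(1) The first term on the right does not depend on $\alpha$, and the second does not depend on $\beta$. Let $m\to\infty$ and integrate in $\lambda$. We find that the mixed differences of $W_\chi$ vanish. So $\partial_\beta W_\chi=h(\beta)$ and $\partial_\alpha W_\chi=-g(\alpha)$ for functions $g,h$ of one variable. By Theorem \ref{BJ}(1), $W_\chi(\alpha,\alpha+l)$ is concave in $\alpha$. Hence
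\[
h(\beta+\epsilon)-g(\alpha)\le h(\beta)-g(\alpha-\epsilon)\qquad(\epsilon>0).
\]
This says that $w_\chi'(l)=\frac12\big(g(\frac{t-l}2)+h(\frac{t+l}2)\big)$ is nonincreasing. So $w_\chi-lw_\chi'$ is nondecreasing, and \eqref{chain} applies.

(2) Now $u=\lambda$, and $\cE^\lambda=\cE^0(-m\lambda p)$ when $m\lambda\in\mathbb Z$. Write $\cE^0=\bigoplus\mathcal O(e_i)$, and let $k_i$ be the exponents of the elementary divisors of $\cE_p\subset\cE^0_p$. By \eqref{lattice} we have $0\le k_i\le Cm$. Also $|e_i|\le Cm$, since $H+CF$ is ample and $H-CF$ is not pseudoeffective. For $(\alpha,\beta)=(0,t)$, the right side of \eqref{count} is
\[
\sum_i(e_i+mt-m\lambda+1)_+-\sum_i(k_i-m\lambda)_+ .
\]
Let $\nu_0,\nu_1$ be subsequential limits of the distributions of $k_i/m$ and $e_i/m$. Since $\cE$ has rank asymptotic to $dm^{n-1}/(n-1)!$, we get \eqref{volume}. For $\lambda\ll0$ the left side of \eqref{volume} is $t$, so the means agree. Integration gives $2tS_t=\int(t+x)^2d\nu_1-\int x^2d\nu_0$. Together with $T_t=t+O(1)$, this proves \eqref{defQ} and \eqref{unit}.
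\end{proof}

For one valuation $v\in\Sk_p$ over a critical point, $M_t(v)=cQ(v)t^{-2}$ is, up to normalization, the $\beta$-invariant of Dervan--Legendre \cite{DL}.

\subsection{Filtrations built from one valuation}
The next argument subtracts a supporting affine function, as Donaldson does for toric varieties \cite{Do02}.

\begin{lem}\label{onedim}
Let $v\in\Sk_p$ have measures $\nu_0,\nu_1$, and let $G(x)=\min_j(a_jx+\gamma_j)$ with $a_j\in\QQ_{\ge0}$. Let $\ell$ be an affine piece of $G$ with $\ell(t/2)=G(t/2)$, and let $\sigma$ be its slope. Put $k=\ell-G$ and $\mathcal B=\int k\,d\nu_0+\int k(t+x)\,d\nu_1(x)$. For $t$ large,
\[
0\le S_t(\ell(v))-S_t(G(v))\le\tfrac13\mathcal B,\qquad
t\,\Psi_t(G(v))\ge\frac{\sigma Q(v)}t+\tfrac13\mathcal B .
\]
Moreover $k\le\mathcal B$ on $[C,t-C]$, and $J_t(G(v))\ge\sigma t/10$.
\end{lem}
\begin{proof}
Let $\widehat G$ be a primitive of $G$. By \eqref{volume},
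\[
W_{G(v)}(\alpha,\beta)=\int\widehat G(x+\beta)\,d\nu_1-\int\widehat G(x+\alpha)\,d\nu_0 .
\]
This is linear in $G$. So \eqref{chain} gives $t\Psi_t(G(v))=\sigma Q(v)/t+\mathcal B-2I$, where
\[
I=S_t(\ell(v))-S_t(G(v))=\frac1t\int\Big(\int_x^{t/2}k\Big)d\nu_0(x)+\frac1t\int\Big(\int_{t/2}^{t+x}k\Big)d\nu_1(x).
\]
The function $k\ge0$ is convex and vanishes at $t/2$. Comparing it with its chords gives $I\le\frac{t/2+C}{2t}\mathcal B\le\frac13\mathcal B$. It is monotone on each side of $t/2$, so $k\le\mathcal B$ on $[C,t-C]$. Finally, the distribution of $v$ has density $1/t$ on $[C,t/2]$, and $T_t(G(v))-G(x)\ge\sigma(t/2-x)$ there. This gives the bound on $J_t$.
\end{proof}

\subsection{Finite generation}
\begin{lem}\label{fg}
A rational skeletal filtration over a critical point $p$ is finitely generated on every ample $L_t$.
\end{lem}
\begin{proof}
For small $\epsilon>0$, the pair $(X,\Delta+(c-\epsilon)F_p)$ is klt, and the divisors of the filtration have log discrepancy less than $1$ for it. By \cite[Corollary 1.4.3]{BCHM}, they lie on a $\QQ$-factorial crepant model $(Y,\Delta_Y)$ with $\Delta_Y\ge0$. Here $K_Y+\Delta_Y\sim_\QQ-(c+\epsilon)F$.

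In the range where it is nontrivial, the condition $\chi\ge\lambda$ defines the linear system of a divisor $D_\lambda$ on $Y$. This divisor is the pullback of $L_t$ minus a vertical divisor, and it is rational piecewise affine in $\lambda$. So it suffices to prove that the bigraded section ring of $D_\lambda$ and $D_{\lambda'}$ is finitely generated for rational $\lambda,\lambda'$.

For $N\gg0$ the divisor $D_\lambda+NF$ is big. For small rational $\delta>0$, write
\[
\delta D_\lambda\sim_\QQ K_Y+\Delta_Y+\delta(D_\lambda+NF)+(c+\epsilon-\delta N)F .
\]
So $\delta D_\lambda$ and $\delta D_{\lambda'}$ are log canonical divisors of klt pairs whose boundaries contain a common ample divisor. Their ring is finitely generated by \cite[Corollary 1.1.9]{BCHM}.
\end{proof}

\section{Adiabatic K-stability versus the sign of $q$}\label{proofs}

\subsection{Reduction to skeletal filtrations}

\begin{prop}\label{reduce}
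For $t$ large and any filtration $\chi$, there is a skeletal filtration $\chi^+$ over a critical point such that $\chi\le\chi^+$ on $|L_t|_\QQ$, $T_t(\chi^+)=T_t(\chi)$, and
\[
M_t(\chi)\ge M_t(\chi^+)+\frac\eta t\big(S_t(\chi^+)-S_t(\chi)\big).
\]
\end{prop}
\begin{proof}
Put $T=T_t(\chi)$, $J=J_t(\chi)$ and $\Ent=\sum m_jA(v_j)$. If $M_t(\chi)\ge\eta J/t$, we may take the constant $T$ for $\chi^+$.

Let $\Pi$ be the finite set of points $p$ such that $v_j(F_p)>0$ for some $j$. Choose $D_i\in|L_t|_\QQ$ with $\chi(D_i)\to T$, such that $\tau_p(D_i)$ converges to some $\tau_p$ for each $p\in\Pi$. Lemma \ref{mult} gives
\begin{equation}\label{top}
\sum_{p\in\Pi}\tau_p\le t+C,\qquad T-\gamma_j\le\sum_{p\in\Pi}\tau_p\,v_j(F_p)+CA(v_j).
\end{equation}
The last sum has at most one nonzero term, and $v_j(F_p)\le A(v_j)/c$. In particular $J\le Ct\Ent$ by Theorem \ref{BJ}(2). Put $\theta=\frac12+\frac1{4n}$.

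\emph{Case 1: $\tau_p\le\theta t$ for all $p\in\Pi$.} By \eqref{top} and Theorem \ref{BJ}(2), $J\le\frac n{n+1}(\theta t/c+C)\Ent$. By Lemma \ref{compare},
\[
M_t(\chi)\ge\Ent-\frac{2c}tJ\ge\Big(\frac1{2n+2}-\frac Ct\Big)\Ent\ge\frac\eta tJ .
\]

\emph{Case 2: $\tau_p>\theta t$ for some $p\in\Pi$.} Put $a_j=v_j(F_p)$ and $\varepsilon_j=A(v_j)-ca_j$. For $a_j>0$, take $\bar v_j$ and $C$ as in Proposition \ref{retract}. If $p$ is not critical, take all $\bar v_j$ equal. Define
\[
\chi^+=\min\Big\{T,\ \min_{a_j>0}\,(a_j\bar v_j+\gamma_j+C\varepsilon_j)\Big\}.
\]
Then $\chi\le\chi^+\le T$. If $a_j>0$, then $\chi^+\le v_j+\gamma_j+2C\varepsilon_j$. If $a_j=0$, then \eqref{top} gives
\[
\chi^+\le T\le v_j+\gamma_j+\big((1-\theta)t/c+C\big)\varepsilon_j .
\]
So the concavity of $S_t$ in $\gamma$ gives
\[
S_t(\chi^+)-S_t(\chi)\le\big((1-\theta)t/c+C\big)\Ent_p(\chi).
\]
With \eqref{split} and Lemma \ref{compare}, we obtain
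\[
M_t(\chi)\ge\Big(2\theta-1-\frac Ct\Big)\Ent_p(\chi)+c\,\Psi_t(\chi^+).
\]
If $p$ is critical, then $c\Psi_t(\chi^+)=M_t(\chi^+)$, and the last two inequalities prove the claim.

If $p$ is not critical, then $\Ent_p(\chi)\ge\eta\Ent$. Lemma \ref{onedim} gives $\Psi_t(\chi^+)\ge-Ct^{-3}J_t(\chi^+)\ge-Ct^{-3}J$. Hence $M_t(\chi)\ge\eta J/t$, and we use the constant $T$ instead.
\end{proof}

\subsection{The stability threshold}

\begin{prop}\label{skeletal}
For $t$ large, every skeletal filtration $\chi$ over a critical point $p$ satisfies
\[
M_t(\chi)\ge2c\,(q-C/t)\,t^{-3}J_t(\chi).
\]
\end{prop}
\begin{proof}
Write $\chi=\min_j(a_j\bar v_j+\gamma_j)$, so that $M_t(\chi)=c\Psi_t(\chi)$. If $J_t(\chi)=0$, then $\Psi_t(\chi)\ge0$ by Lemma \ref{compare}. Otherwise, rescale $\chi$ by a rational number so that $|J_t(\chi)-t/2|\le1$. We must show that $t^2\Psi_t(\chi)\ge q-C/t$. We may assume that $\Psi_t(\chi)\le1/t$. Then Lemma \ref{compare} gives $\sum m_ja_j\le\Psi_t(\chi)+2J_t(\chi)/t\le2$.

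\emph{Step 1: $\chi$ is within a bounded distance of one valuation.} Fix $v\in\Sk_p$ and put $G(x)=\min_j(a_j(x+C_0)+\gamma_j)$. Add a constant to $\chi$ so that $G(t/2)=0$. By \eqref{sandwich},
\[
G(v-2C_0)\le\chi\le G(v)\le\min_j(a_j\bar v_j+\gamma_j+2C_0a_j).
\]
By concavity, $S_t(G(v))-S_t(\chi)\le4C_0$. So $t\Psi_t(G(v))\le C$ by Lemma \ref{compare}. In the notation of Lemma \ref{onedim}, we get $\mathcal B\le C(1+\sigma/t)$.

We have $S_t(v)=t/2+O(1)$ and $T_t(v)=t+O(1)$. Hence $G(t-C)\le T_t(\chi)\le\ell(t+C)$, and Lemma \ref{onedim} gives
\[
S_t(\chi)=O(1+\sigma+\mathcal B),\qquad T_t(\chi)=\sigma t/2+O(\sigma+\mathcal B).
\]
Since $J_t(\chi)=t/2+O(1)$, it follows that $\sigma=1+O(1/t)$ and $\mathcal B=O(1)$. Therefore $G(x)=x-t/2+O(1)$ on $[C,t-C]$.

\emph{Step 2: passage to $L_{t_0}$.} Put $\alpha=(t-t_0)/2$ and $\gamma'_j=\gamma_j+\alpha a_j$. By Step 1,
\begin{equation}\label{flat}
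\min_j(a_jx+\gamma_j')=x+O(1)\qquad\text{for }|x|\le t/4 .
\end{equation}
On $|L_{t_0}|_\QQ$ we have $0\le\bar v_j\le C$. So $\chi^\alpha\le C_2$ there, for a constant $C_2$. The indices with $\gamma_j'>C_2$ therefore do not affect $\chi^\alpha$ on $|L_{t_0}|_\QQ$. For the other indices, \eqref{flat} at $x=\pm t/4$ gives $|a_j-1|\le C/t$.

Thus a unit filtration $\chi'=\min_{\gamma_j'\le C_2}(\bar v_j+\gamma_j'+C/t)$ satisfies $\chi^\alpha\le\chi'\le\chi^\alpha+2C/t$ on $|L_{t_0}|_\QQ$. By Proposition \ref{ends} and Lemma \ref{compare},
\[
t^2\Psi_t(\chi)\ge t_0^2\Psi_{t_0}(\chi^\alpha)\ge t_0^2\Psi_{t_0}(\chi')-\frac Ct=Q(\chi')-\frac Ct\ge q-\frac Ct .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In Proposition \ref{reduce} we have $J_t(\chi)=J_t(\chi^+)+S_t(\chi^+)-S_t(\chi)$. For $t$ large, $\eta/t$ exceeds $2c(q-C/t)t^{-3}$. So the inequality of Proposition \ref{skeletal} holds for all filtrations, and $\mathfrak s(L_t)\ge2c(q-C/t)t^{-3}$.

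Conversely, $Q$ is continuous in $\gamma$ by \eqref{defQ}. So $q$ is an infimum over rational unit filtrations. By Lemma \ref{fg} and \eqref{unit}, each of these gives, for every $t\ge t_0$, a test configuration with
\[
\frac{M^{\rm NA}_\Delta}{J^{\rm NA}}=\frac{c\,Q(\chi)}{t^2\,(t/2+O(1))}.
\]
This proves the upper bound. It also shows, for $t$ large, that $\mathfrak s(L_t)\le0$ if $q=0$ and $\mathfrak s(L_t)<0$ if $q<0$.
\end{proof}

\begin{prop}\label{unique}
Suppose that $q\ge0$ and that $\Sk_p$ is a single valuation for each critical $p$. Let $t$ be large. For every $\chi$ there are one of these valuations $v$ and numbers $\sigma\ge0$, $\gamma$ such that
\[
\chi\le\sigma v+\gamma\ \text{ on }|L_t|_\QQ,\qquad M_t(\chi)\ge\frac\eta t\big(\sigma S_t(v)+\gamma-S_t(\chi)\big)\ge0 .
\]
\end{prop}
\begin{proof}
The filtration $\chi^+$ of Proposition \ref{reduce} has the form $G(v)$. Since $Q(v)\ge0$, Lemma \ref{onedim} gives $M_t(\chi^+)\ge\frac ct(S_t(\ell(v))-S_t(\chi^+))$. Take $\sigma v+\gamma=\ell(v)$.
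\end{proof}

\subsection{Two critical points and cscK metrics}
If there are two critical points, then $\deg M_\Sigma=0$. The following is a polarized version, for this case, of Ambro's isotriviality theorem \cite{Am}.

\begin{prop}\label{football}\
\begin{enumerate}
\item If $c=1$, then $(X,\Delta)=(Z,\Delta_Z)\times\PP$ and $H$ is pulled back from $Z$. In particular $q=0$.
\item Suppose that $c<1$ and that $0,\infty$ are critical. Then $\Sk_0=\{v_0\}$ and $\Sk_\infty=\{v_\infty\}$. There is a $\Gm$-action on $(X,\Delta)$ whose weight filtration is $v_0$, and whose inverse has weight filtration $v_\infty$, up to scaling and translation. Moreover $Q(v_\infty)=-Q(v_0)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Here $K_{X/\PP}+\Delta\sim_\QQ0$. Let $D\in|L_s|_\QQ$. For small $\epsilon>0$, the pair $(X,\Delta+\epsilon D)$ is klt, and $K_{X/\PP}+\Delta+\epsilon D\sim_\QQ\epsilon L_s$ is $f$-ample. Such a relative log canonical divisor is nef \cite[Theorem 1.11]{Fu}. So $L_s$ is nef whenever it is big. Since $L_s^n=nds$, the pseudoeffective threshold is $s=0$, and $H$ is nef.

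Thus $H^0(mH-F)=0$. Also $H^1(mH-F)=0$ by Kawamata--Viehweg vanishing, as $mH+F$ is nef and big. So $f_*\mathcal O(mH)$ is a trivial bundle, and $X=Z\times\PP$ with $Z=\operatorname{Proj}\bigoplus H^0(mH)$. Finally $\Delta\cdot(\{z\}\times\PP)=0$ for general $z$, so $\Delta$ is pulled back from $Z$.

(2) Choose $v_0\in\Sk_0$ and $v_\infty\in\Sk_\infty$. Extract their divisors $E_0,E_\infty$ by $\pi\colon Y\to X$ as in Lemma \ref{fg}. Let $\Theta$ be the sum of the other components of the two fibers. By \cite{BCHM}, $\pi^*H+N\Theta$ has an ample model $X'$ over $\PP$. It agrees with $X$ over $\Gm$. By \eqref{sandwich}, a local section of $m(\pi^*H+N\Theta)$, viewed as a rational section of $mH$, has poles of order at most $Cm$ along $\Theta$. So for $N\gg0$ the divisor $\Theta$ lies in the relative stable base locus, and it is contracted. We obtain a pair $(X',\Delta'+E_0+E_\infty)$ crepant to the lc Calabi--Yau pair $(X,\Delta+cF_0+cF_\infty)$.

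Make the base change $z=\zeta^k$, with $k$ divisible by the multiplicities of $E_0$ and $E_\infty$, and normalize. The fibers over $0$ and $\infty$ become reduced. We get an lc Calabi--Yau pair $(\tilde X,\tilde\Delta+\tilde F_0+\tilde F_\infty)$, and $(\tilde X,\tilde\Delta)$ is klt. By (1), $(\tilde X,\tilde\Delta)=(Z,\Delta_Z)\times\PP$. So $\tilde F_0$ and $\tilde F_\infty$ are the only lc places, which proves the first claim. The Galois group preserves both projections, so it commutes with the action of $\Gm$ on $\PP$. This action descends to $(X',\Delta')$.

Each component of $F_0+F_\infty$ on $X$ has log discrepancy less than $1$ for the Calabi--Yau pair. Take an equivariant log resolution of $(X',\Delta'+E_0+E_\infty)$, with its reduced snc boundary. For this snc pair the log discrepancy of the component is an integer less than $1$, hence $0$. So the component is a monomial valuation, and it is $\Gm$-invariant. Now $H^0(X,mL_t)$ is cut out from the sections over $\Gm$ by order conditions along these components. Hence it is invariant, and $\Gm$ acts on $(X,\Delta,L_t)$.

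Weight vectors pull back to products of a power of $\zeta$ and a section on $Z$. This identifies $v_0$ and $v_\infty$ with the weight filtrations. It also shows that $v_0+v_\infty=t+\text{const}$ on weight vectors. So $S_t(v_0)+S_t(v_\infty)=t+\text{const}$, and $Q(v_0)+Q(v_\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorems \ref{hattori} and \ref{analytic}(1), we may assume that the base is strictly semistable. If $c=1$, then (3) holds, and the product of a Ricci-flat metric and a round metric is cscK. Let $c<1$.

Suppose that there are two critical points, so that $q=-|Q(v_0)|$. If $q<0$, then $(X,L_t)$ is K-unstable and has no cscK metric. If $q=0$, apply Proposition \ref{unique} to a $\Gm$-invariant $\chi$. Up to a constant, some twist $\chi_\xi$ equals $\chi-\sigma v$ on weight vectors. This twist is at most $\gamma$, and its expected order is $S_t(\chi)-\sigma S_t(v)$. Hence $M_t(\chi)\ge\frac\eta tJ_t(\chi_\xi)$, and Theorem \ref{analytic}(2) applies.

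Suppose that $p$ is the only critical point. If $q>0$, the proof of Theorem \ref{A} gives $M_t\ge cq\,t^{-3}J_t$ for all filtrations. So Theorem \ref{analytic}(2) applies with trivial $\mathbb T$.

For the converse, by Theorems \ref{analytic}(1) and \ref{A} it suffices to exclude a nontrivial $\Gm$-action on $X$. Such an action descends to $\PP$. It is nontrivial there, because a general fiber is not uniruled. So $B_\Sigma$ is supported at the two fixed points $p,p'$. Also a base change of $f$ is generically a product, so $\deg M_\Sigma=0$, since the moduli divisor commutes with base change \cite{Am}. Then \eqref{degree} gives $c_{p'}=c$, a contradiction.
\end{proof}

\section{Surfaces}\label{surfaces}

\subsection{The Okounkov polygon}
In this subsection and the next, $n=2$, $p$ is critical, and $\Sk_p$ has more than one element. By Proposition \ref{football}, $p$ is the only critical point.

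Let $(Y,\Delta_Y)$ be the minimal resolution of a dlt modification of $(X,\Delta+cF_p)$. We omit pullbacks to $Y$ from the notation. The pair is dlt, $K_Y+\Delta_Y\equiv-cF$, and $\Delta_Y\ge\epsilon F_p$ for some $\epsilon>0$. The curve $\Gamma=\lfloor\Delta_Y\rfloor$ lies in one fiber, so it is connected by \cite[Proposition 4.37]{Ko}.

By adjunction, a component of $\Gamma$ meets the rest of $\Gamma$ in at most two points. If there are two, then it is rational and meets no other component of $\Delta_Y$. Suppose that $\Gamma$ were a cycle. Then it would be the support of the fiber. The Albanese map would contract all fibers, so $H^1(\mathcal O_Y)=0$. Then $H^0(K_Y+\Gamma)$ would surject onto $H^0(\omega_\Gamma)\neq0$, contradicting $K_Y+\Delta_Y\equiv-cF$.

So $\Gamma$ is a chain $E_0,\dots,E_r$, and $\Sk_p$ is the set of rational points of its dual segment. After blowing up a node we may assume that $r\ge2$. Put $Z=E_1\cup\dots\cup E_{r-1}$. A curve $R\not\subset\Gamma$ that meets $Z$ is horizontal and not contained in $\Delta_Y$, so $K_Y\cdot R<-1$. Therefore
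\begin{equation}\label{nonegative}
\text{no curve of negative square outside $\Gamma$ meets $Z$.}
\end{equation}

Let $\mathbf v$ be the valuation of the flag $(E_0,E_0\cap E_1)$, and let $\square_t\subset\RR^2$ be the Okounkov body of $L_t$. Let $\ell_0,\ell_1$ be the coordinates on $\RR^2$, and define affine functions $\ell_j$ by
\[
\ell_{j-1}+(E_j^2)\,\ell_j+\ell_{j+1}=H\cdot E_j\qquad(0<j<r).
\]
If $v$ is monomial with weights $(w,w')$ at $E_j\cap E_{j+1}$, put $\ell_v=w\ell_j+w'\ell_{j+1}$. The number $\ell_v(\mathbf v(D))$ does not change when we blow up nodes of $\Gamma$.

\begin{prop}\label{polygon}
If $\chi=\min_j(v_j+\gamma_j)$ is skeletal over $p$, then $S_t(\chi)$ is the mean of $\min_j(\ell_{v_j}+\gamma_j)$ over $\square_t$.
\end{prop}
\begin{proof}
By \cite{BC}, $S_t(\chi)$ is the mean of the concave transform of $\chi$ on $\square_t$. So it suffices to prove two things. First, $v(D)\le\ell_v(\mathbf v(D))$ for all $v\in\Sk_p$ and $D\in|L_t|_\QQ$. Second, the divisors $D$ that give equality for all $v$ have $\mathbf v(D)$ dense in $\square_t$.

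\emph{The inequality.} Write $D=\sum n_jE_j+D'$, where $D'$ contains no $E_j$. Blow up nodes until $v$ is a multiple of some $\ord_{E_j}$ and $D'$ avoids the nodes. Put $\mu_j=\ord_{E_j}F_p$ and $\delta_j=(\ell_j(\mathbf v(D))-n_j)/\mu_j$. Then $\delta_0=\delta_1=0$. Intersecting $D$ and $F_p$ with $E_j$, for $0<j<r$, gives
\[
\mu_{j+1}(\delta_{j+1}-\delta_j)-\mu_{j-1}(\delta_j-\delta_{j-1})=D'\cdot E_j\ge0 .
\]
So all $\delta_j\ge0$, and all $\delta_j$ vanish if $D'\cap Z=\emptyset$.

\emph{Density.} For $a,b\ge0$ such that $L_t-aE_0-bE_r$ is big, let $P+N$ be its Zariski decomposition. This region has a locally finite decomposition into polygons, inside which $\Supp N$ is constant and $P$ is affine \cite{BKS}. Any nef $\RR$-divisor $P$ with $P\cdot F>0$ is semiample, by the basepoint-free theorem \cite[Theorem 3.9.1]{BCHM} for the klt pair $(Y,\Delta_Y-\epsilon F_p)$.

Let $\Omega$ be the union of the open polygons on which $P\cdot E_0>0$, $P\cdot E_r>0$ and $Z\subset\Supp N$. There $Z$ is a connected component of $\Supp N$, by \eqref{nonegative}. So $n_1=\ord_{E_1}N$ is one and the same affine function of $(a,b)$ on all of $\Omega$, with $\rho=\partial_bn_1>0$. For rational $(a,b)\in\Omega$, add a general member of $|P|_\QQ$ to $aE_0+bE_r+N$. The resulting $D$ has $D'\cap Z=\emptyset$ and $\mathbf v(D)=(a,n_1)$. Since $\square_t$ has area $\frac12L_t^2$, it remains to show that
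\begin{equation}\label{area}
\rho\operatorname{area}(\Omega)=\tfrac12L_t^2 .
\end{equation}

We claim that $-\partial_b(P\cdot E_0)=\rho\mathbf 1_\Omega$ almost everywhere. The left side equals $\frac12\partial_a\partial_b(P^2)=-\partial_a(P\cdot E_r)$. So it vanishes on the polygons where $P\cdot E_0=0$ or $P\cdot E_r=0$. On the other polygons, only the connected components of $\Supp N$ that meet both $E_0$ and $E_r$ contribute. Such a component lies in a fiber of the birational morphism defined by $P$. That fiber meets $\Gamma$ in a connected set, by the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM}. This set must be $Z$. By \eqref{nonegative} the fiber is $Z$, and so is the component. The claim follows.

Next fix $a$ with $L_t-aE_0$ big, and let $b$ increase to the pseudoeffective threshold $b_*$. We claim that $P\cdot E_0\to0$. Any limit $P_*$ is nef, with $P_*^2=P_*\cdot(L_t-aE_0-b_*E_r)=0$. Suppose that $P_*\not\equiv0$. Then $P_*\cdot E_r>0$, because $L_t-aE_0$ is big. So $P_*$ is semiample, and it is proportional to a general fiber $R$ of a fibration. We have $\Gamma\cdot R\le-K_Y\cdot R-cF\cdot R<2$. Hence $R\cdot E_0=0$, as claimed.

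The two claims and the identity $\frac12L_t^2=\int(P|_{b=0}\cdot E_0)\,da$ prove \eqref{area}.
\end{proof}

\subsection{K-semistability}
The congruence argument in the proof of Proposition \ref{retract} gives $\square_t\subset\square_{t_1}+\RR\,\mathbf v(F_p)$. So there are affine coordinates $(y,s)$ in which $\mathbf v(F_p)$ is the vector $(0,1)$ and $\square_t$ projects onto $0\le y\le1$ for all $t\ge t_1$.

We have $\square_{t+\tau}\supset\square_t+\{0\}\times[0,\tau]$. The vertical segments in $\square_t$ have length at most $t+C$, by Lemma \ref{mult}. The area of $\square_t$ is proportional to $t$. So it equals $t$, and the inclusion is an equality. Thus
\[
\square_t=\{0\le y\le1,\ g_0(y)\le s\le t+g_1(y)\}.
\]
Here $g_0,g_1$ are continuous and independent of $t$, and $e=g_1-g_0$ is concave with $\int_0^1e=0$. Put $G=\min_j(\ell_{v_j}+\gamma_j)$. Proposition \ref{polygon} and \eqref{chain} give
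\begin{equation}\label{Lambda}
t^2\Psi_t(\chi)=\Lambda(G):=\int\Big(2\int_{g_0}^{t+g_1}G\,ds-t\,G(y,g_0)-t\,G(y,t+g_1)\Big)dy .
\end{equation}

For $v\in\Sk_p$ we have $\ell_v=s+\xi_vy+\text{const}$. The slope $\xi_v$ is monotone along the chain, because the linear parts of $\ell_j,\ell_{j+1}$ have a determinant independent of $j$. So
\begin{equation}\label{affine}
Q(v)=\int_0^1(g_1^2-g_0^2+2\xi_v\,y\,e)\,dy
\end{equation}
attains its minimum over $\Sk_p$ at an end point.

\begin{prop}\label{single}
For $t$ large and $\chi=\min_j(a_j\bar v_j+\gamma_j)$ skeletal over $p$, there is $j$ such that $t^2\Psi_t(\chi)\ge a_jQ(\bar v_j)$.
\end{prop}
\begin{proof}
Suppose first that $e\not\equiv0$, and put $\hat e(y)=\int_0^ye$. By concavity there is $y_*\in[0,1]$ with $\hat e<0$ on $(0,y_*)$ and $\hat e>0$ on $(y_*,1)$. Moreover $e(0)<0$ if $y_*>0$, and $e(1)<0$ if $y_*<1$. We claim that
\begin{equation}\label{hinge}
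-\int_0^1eh\ge\eta\int_0^1h
\end{equation}
for every convex piecewise affine $h\ge0$ with $h(y_*)=0$. Such an $h$ is a nonnegative combination of functions $(y-y_1)_+$ with $y_1\ge y_*$ and $(y_1-y)_+$ with $y_1\le y_*$. For the first kind, the left side is $\int_{y_1}^1\hat e\ge\eta(1-y_1)^2$. The second kind is symmetric. If $e\equiv0$, choose any $y_*$.

Let $\ell=a_j\ell_{\bar v_j}+\gamma_j$ agree with $G$ at $(y_*,t/2)$. Since $\Lambda(\ell)=a_jQ(\bar v_j)$, we must show that $\Lambda(k)\le0$ for the convex function $k=\ell-G\ge0$.

Fix $y$ and put $h=k(y,t/2)$. Let the chord of $k(y,\cdot)$ over $[g_0,t+g_1]$ have slope $\sigma$ and value $h+\delta$ at $t/2$. Then $\delta\ge0$, and $|\sigma|\le3(h+\delta)/t$ because $k\ge0$. Bound $k$ by its chords over $[g_0,t/2]$ and $[t/2,t+g_1]$. This shows that the integrand of $-\Lambda(k)$ is at least
\[
(t-e)\delta-2eh+\sigma(g_0^2-g_1^2)\ \ge\ -2eh-\frac Ct|e|h .
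\]
This is zero if $e\equiv0$. Otherwise its integral is nonnegative for $t$ large, by \eqref{hinge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The description of $q$ is immediate if each critical $\Sk_p$ is a point. Otherwise it follows from \eqref{affine} and from Proposition \ref{single} applied to unit filtrations. If $q\ge0$, then K-semistability follows from Proposition \ref{unique}, or from Propositions \ref{reduce} and \ref{single}. If $q=Q(v)=0$, then Lemma \ref{fg} gives a nontrivial test configuration with reduced central fiber and $M_\Delta^{\rm NA}=0$. Its Donaldson--Futaki invariant vanishes, so the pair is not K-stable. The rest is Theorem \ref{A}.
\end{proof}

\begin{ex}\label{toric}
Let $(X,L_t)$, for $t>2/3$, be the toric threefold with polytope
\[
|y_1|+|y_2|\le1,\qquad0\le s\le t+e,\qquad\text{where }e=\tfrac13-|y_2| .
\]
The character $(0,0,1)$ defines $f\colon X\to\PP$. On the square, $e$ has mean $0$ and $e^2$ has mean $\frac1{18}$.

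Choose a lattice polytope containing $0$ whose inner normal cone at $0$ is spanned by $(0,0,1)$ and $(-2,0,1)$. Let $g$ be a general Laurent polynomial with this Newton polytope. For small rational $c,\epsilon>0$, put
\[
\Delta=\partial X-cF_0-cF_\infty+\epsilon\operatorname{div}g\ge0,
\]
where $\partial X$ is the toric boundary. On a suitable toric resolution, the zero set of $g$ is transverse to the boundary. So $(X,\Delta+cF_0+cF_\infty)$ is an lc Calabi--Yau pair, and its lc places are the toric valuations in the chosen cone. Hence $(X,\Delta)$ is klt and $c_0=c$. By \eqref{degree} and Proposition \ref{football}, the base is strictly semistable and $0$ is its only critical point.

Unit filtrations correspond to functions $s+w(y_1)$, where $w$ is concave and piecewise affine with rational slopes in $[-2,0]$. For these, $Q$ is the mean of $e^2+2ew$. Integration by parts gives
\[
Q=\frac1{18}+\frac13\int_{-1}^1y_1(1-|y_1|)^2\,w'(y_1)\,dy_1\ \ge\ 0,
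\]
with equality for $w=\min\{0,-2y_1\}$. So $q=0$, whereas every $v\in\Sk_0$ has $Q(v)=\frac1{18}$.

Formula \eqref{Lambda} holds here with $g_0=0$, $g_1=e$ and $dy$ the normalized area of the square. For $G_\tau=\min\{s-\tau(s-t/2),\,s-2y_1\}$ we have $\Lambda(G_0)=0$ and
\[
\frac d{d\tau}\Big|_{\tau=0}\Lambda(G_\tau)=-\int_{y_1<0}e^2\,dy=-\frac1{36}.
\]
For small rational $\tau>0$, the function $G_\tau$ defines a rational skeletal filtration. So $(X,\Delta,L_t)$ is K-unstable.
\end{ex}

\subsection{Applications to rational elliptic surfaces}

\begin{proof}[Proof of Corollary \ref{D}]
(1) A surface of index $m$ has $c=\frac1{2m}$. The fibers $I_N^*$, $III^*$, $II^*$ are snc, with thresholds $\frac12,\frac14,\frac16$. So the listed fiber is critical, and the base is strictly semistable by \eqref{degree}. By \eqref{degree} and a count of Euler numbers, there is a second critical point only for two $I_0^*$ fibers. The components of maximal multiplicity form a chain, whose ends are the components that meet at least three others. Now apply Theorems \ref{B} and \ref{C}.

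(2) Write $F_p=2E+\sum\Theta_i$ and $a_i=H\cdot\Theta_i$. We show that $Q(v_E)=V(b)-V(a)$. For bounded $\lambda\ge0$ and $t$ large, the positive part of $L_t-2\lambda E$ is $L_{t-\lambda}+\sum\min\{\lambda,a_i/2\}\Theta_i$. Differentiating \eqref{volume} gives
\[
\nu_0(\lambda,\infty)=\frac1d\sum_i(a_i-2\lambda)_+,\qquad\text{so}\qquad\Var\nu_0=V(a).
\]
For $\lambda\ge d/2$ we have $\vol(L_t-2\lambda E)=\vol(H'+(t-\lambda)F)$, where $H'=H+\sum\frac{a_i}2\Theta_i$.

To compute this volume, let $X_0$ be the minimal resolution of $(\text{elliptic curve}\times\PP)/\{\pm1\}$. It has two $I_0^*$ fibers $2E+\sum\Theta_i$ and $2E'+\sum\Theta'_i$. It also has a ruling, with fiber class $R\equiv\Theta_i+2O_i+\Theta'_i$ for sections $O_i$.

All $D_4$ subsystems of $E_8$ are conjugate, and their orthogonal complement is $D_4$. So we can identify the lattices $\operatorname{Pic}X$ and $\operatorname{Pic}X_0$ so that $E$ and the $\Theta_i$ correspond. Using the affine Weyl group of the second fiber, we arrange that $H\cdot E'\ge0$ and $H\cdot\Theta_i'=b_i\ge0$. Then every negative curve of $X$ has an effective class on $X_0$. For $(-1)$-curves this follows from Riemann--Roch. A $(-2)$-curve outside $F_p$ is a root of the second fiber with positive $H$-degree, hence a positive root.

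We have $H'\equiv\frac d2R-\sum\frac{b_i}2\Theta_i'+\kappa F$ for some $\kappa$. For $s\ge0$ put
\[
N_s=\sum_i\Big(\frac{b_i}2-s\Big)_+(\Theta_i+2O_i),\qquad
P_s=\gamma R+2sE'+\sum_i\Big(s-\frac{b_i}2\Big)_+\Theta_i',
\]
where $\gamma=\frac d2-\sum(\frac{b_i}2-s)_+\ge0$. Then $H'+(s-\kappa)F\equiv P_s+N_s$ and $P_s\cdot N_s=0$. We have $P_s\cdot\Theta_i'=\min\{2s,b_i\}$ and $P_s\cdot E'=H\cdot E'$. So $P_s$ is nef on $X_0$, and hence on $X$. The class $N_s$ is effective on $X$ by Riemann--Roch.

By the Hodge index theorem, the volume on $X$ is therefore $P_s^2$. It vanishes at $s=0$, and its derivative is $2P_s\cdot F=4\gamma$. So $\nu_1(-\infty,\kappa-s)=\frac1d\sum(b_i-2s)_+$ for $s\ge0$, and $\nu_1$ has no mass above $\kappa$. Thus $\Var\nu_1=V(b)$, and the two criteria follow from Theorem \ref{B}.

On the simplex $\{a_i\ge0,\ \sum a_i\le d\}$, put $x=(\sum a_i^2)^{1/2}/d\le1$. Then
\begin{equation}\label{max}
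0\le V(a)\le d^2\Big(\frac{x^3}{12}-\frac{x^4}{16}\Big)\le\frac{d^2}{48}.
\end{equation}
The value $0$ occurs only at $a=0$, and the value $d^2/48$ occurs exactly at the other four vertices. So $0<V(b)<d^2/48$ for general $H$. By adding multiples of the $\Theta_i$ to $H$, we can move $a$ to any rational interior point of the simplex. This preserves $b$ and $f$-ampleness. Hence both signs of $Q(v_E)$ occur.

(3) Let $E_0,\dots,E_4$ be the chain of double components, and let $\Theta_1,\Theta_2$ be the reduced components that meet $E_0$. We may assume that a section $O$ meets $\Theta_1$. The divisor $R=2O+2\Theta_1+2E_0+\Theta_2+E_1$ is nef, with $R^2=0$ and $R\cdot E_2=1$. It is orthogonal to the other components of $F_p$. The nine components span $F^\perp$ over $\QQ$. So for large $\lambda$,
\[
L_t-2\lambda E_2\equiv\tfrac d2R+(t-\lambda+\kappa)F+\Theta,
\]
where $\kappa$ is a constant and $\Theta\ge0$ is supported on the components other than $E_2$. The volume of this class is $2d(t-\lambda+\kappa)_+$. So the measure $\nu_1$ of $v_{E_2}$ is a Dirac mass. On the other hand, $\nu_0(\{0\})=2H\cdot E_2/d$ lies strictly between $0$ and $1$. Hence $q\le Q(v_{E_2})=-\Var\nu_0<0$.
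\end{proof}

\begin{rem}
Let $W$ be a rational Weierstrass fibration whose minimal resolution has an $I_0^*$ fiber. Miranda's conjecture \cite{Mi} predicts that $W$ is asymptotically Chow semistable. The computation in (2) applies to the pullback of a polarization of $W$; one chooses the Weyl chamber using a small ample perturbation.

Here $a=(d,0,0,0)$. By Theorem \ref{C} and \eqref{max}, $(W,L_t)$ is K-semistable for $t\gg0$ if and only if $b$ is a permutation of $(d,0,0,0)$. This holds when $H$ is the zero section modulo $F$, since then $d=1$, the $b_i$ are integers, and $2H\cdot E'+\sum b_i=1$. In general the condition forces $H\cdot\alpha\in d\mathbb Z$ for all roots $\alpha$ of the second fiber. So it fails for general $H$ when $W$ has Picard number greater than $2$. For such $H$ and $t\gg0$, the pair $(W,L_t)$ is K-unstable, and hence not asymptotically Chow semistable.
\end{rem}

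\end{document}
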